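\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\Q{\mathbf{Q}}
\newcommand\Qb{\overline{\mathbf{Q}}}
\newcommand\PP{\mathbf{P}^1}
\newcommand\Gm{\mathbf{G}_m}
\newcommand\rad{\mathrm{rad}}
\newcommand\US{\mathrm{US}}
\newcommand\Nm{\mathrm{N}}
\newcommand\Pic{\mathrm{Pic}}
\newcommand\vp{\mathfrak{p}}
\newcommand\vq{\mathfrak{q}}
\newcommand\eps{\varepsilon}
\newcommand\Err{\mathcal{E}}
\newcommand\Br{\mathcal{B}}
\newenvironment{dem}[1]{\medskip\noindent\textbf{Proof of #1.}\par}{\hfill$\Box$\medskip}

\title{\Large On the best constants in the uniform Siegel theorem\\ and the $abc$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

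\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
{\small A. Surroca showed that a ``uniform Siegel'' bound for the $S$-integral points of one hyperbolic affine curve implies the $abc$ inequality with some exponent, which depends on a Bely\u\i\ map. For every such curve, of genus $g$, we give a bound of the same shape, for the points of a single pencil of degree $g+1$, which is equivalent to the $abc$ conjecture with exponent $1+\eps$. Its constants are best possible, and the equivalence preserves power-saving error terms. For a dense set of curves of each even genus $g\ge4$, the same holds for Surroca's hypothesis itself, in degree $g/2+1$. We also find, for every curve, necessary conditions on constants that are to work in all degrees; under $abc$ in bounded degree they are sufficient, up to the boundary. Finally, under Vojta's conjecture for surfaces, we characterize the curves on which the constant in Vojta's inequality can be lowered in each fixed degree.}
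\end{quote}

\begin{quote}
\textbf{Keywords:} {\small Siegel's theorem, $abc$ conjecture, discriminant, simple covers, gonality.}
\end{quote}

\section{Introduction.}

Let $C$ be a smooth projective curve of genus $g$ over a number field $K$, let $D$ be a reduced divisor of degree $t\ge1$, and let $U=C\setminus D$. We assume throughout that
$$\kappa=-\chi(U)=2g-2+t>0 .$$
By the theorem of C.L. Siegel and K. Mahler, $U$ then has finitely many $S$-integral points. The growth of their height with $S$ and with the field is tied to the $abc$ conjecture of D. Masser and J. Oesterl\'e.

We normalize all quantities by the degree. Let $h$ be the absolute logarithmic height on $\PP$, and $h_U$ an absolute height on $C$ attached to a divisor of degree 1. For a number field $L$ of discriminant $\Delta_L$ and a point $P\in U(L)$, put
$$d(L)=\frac{\log|\Delta_L|}{[L:\Q]},\qquad N_D(P,L)=\frac1{[L:\Q]}\sum_{\vp\in S}\log\Nm\vp,$$
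where $S$ is the smallest set of primes of $L$ for which $P$ is $S$-integral on a fixed model of $U$. For $U=\PP\setminus\{0,1,\infty\}$, the second quantity is the radical $\rad(x,L)$ of $(x:1-x:1)$.

\begin{conj}\label{abc} $\mathbf{(abc)}$
For every number field $F$, the elements $x\in F$ satisfy
$$h(x)\le\rad(x,F)+o(h(x))\qquad\text{as }h(x)\to\infty.$$
\end{conj}

This is the usual statement with exponent $1+\eps$. By \emph{$abc$ in bounded degree} we mean the inequality $h(x)\le \rad(x,L)+d(L)+o(h(x))$ for $x\in L$, where $L$ runs over the fields of degree at most any given bound.

Extending work of L. Moret-Bailly \cite{mb} on rational points, A. Surroca \cite{surroca} introduced the following hypothesis. She takes $k_1,k_2>1$; since we look for the best constants, we allow $k_1,k_2\ge0$.

\begin{hyp}\label{US} {\bf ``Uniform Siegel''} $\US(U,K,\delta;k_1,k_2)$.
There is a constant $k_3$ such that
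$$h_U(P)\le k_1N_D(P,L)+k_2\,d(L)+k_3$$
whenever $[L:K]\le\delta$ and $P\in U(L)$.
\end{hyp}

The main theorem of \cite{surroca} deduces from this hypothesis, for any one curve, a weak $abc$ inequality. The proof takes a Bely\u\i\ map $f$ for $U$, uses the hypothesis with $\delta=\deg f$, and yields the exponent $(k_1+k_2)\deg f+\eps$. In the other direction, the method of N. Elkies \cite{elkies} (see \cite{vf} and Lemma \ref{elkies}) shows that $abc$ in bounded degree implies Vojta's inequality on $U$, that is, Hypothesis \ref{US} with $k_1=k_2=(1+\eps)/\kappa$.

The unconditional bounds towards $abc$ were exponential in the radical for a long time \cite{sy,surroca,gyory}. Subexponential bounds over $\Q$ are due to R. Zhang and H. Pasten (see \cite{pasten}). In December 2026, OpenAI announced effective proofs of the $abc$ conjecture and of Vojta's conjecture for points of bounded degree; we know these statements through \cite{ma,pn,abvar}. We keep both conjectures as explicit hypotheses wherever we use them. If the announcement is correct, both sides of Surroca's implication are true, and two questions remain. One is to find the best constants $k_1,k_2$. The other concerns error terms: the announced constant over $\Q$ is a tower of six exponentials in $1/\eps$, and as far as we know no error term $O(h^\theta)$ with $\theta<1$ has been proved.

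Our first result is a lossless form of Surroca's theorem. Call a map $\phi:C\to\PP$ of degree $n$ \emph{simple for $U$} if every geometric fibre has at least $n-1$ points, and the points of $D$ lie in $t$ distinct unramified fibres. Over $\Qb$ there is always such a map of degree $g+1$: a general divisor of that degree defines one (Lemma \ref{simple}).

\begin{thm}\label{main}
Let $\phi$ be defined over $K$, simple for $U$, and of degree $n\le g+1$. Put $\lambda=g+n+t-3$, so that $\lambda=\kappa$ when $n=g+1$. The following are equivalent:

i) Conjecture \ref{abc};

ii) for every finite extension $F/K$, the points $P\in U(\Qb)$ with $\phi(P)\in\PP(F)$ satisfy
\begin{equation}\label{pencil}
\lambda\,h_U(P)\le N_D(P,L)+\tfrac12\,d(L)+o(h_U(P)),\qquad L=F(P).
\end{equation}

For each $\theta\in[\frac12,1)$, the equivalence still holds when $o(h)$ is replaced by $O(h^\theta)$ in both statements. If $g\ge1$, then ii) is false as soon as either of the coefficients $1$ and $\frac12$ is decreased.
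\end{thm}

So the exponent becomes $1+\eps$, and the Bely\u\i\ degree is replaced by $g+1$. For many curves the restriction to a pencil can be removed.

\begin{cor}\label{gonal}
Suppose that, over $\Qb$, the Jacobian of $C$ is simple, the gonality $n$ of $C$ is less than $g$, and every map $C\to\PP$ of degree $n$ is simple for $U$. Then Conjecture \ref{abc} is equivalent to
$$\US\Bigl(U,F,n;\ \frac{1+\eps}{\lambda},\ \frac{1+\eps}{2\lambda}\Bigr)\qquad\text{for all finite $F/K$ and all $\eps>0$},$$
and neither $1/\lambda$ nor $1/(2\lambda)$ can be decreased. The corresponding statements with error term $O(h^\theta)$ are also equivalent.
\end{cor}

For each even $g\ge4$ and each $t\ge1$, this applies to a Zariski dense set of curves, with $n=g/2+1$ (Remark \ref{dense}).

Surroca asks whether $k_1$ and $k_2$ can be taken independent of $\delta$, perhaps depending only on $\chi(U)$. The next theorem gives the exact range of such constants, up to its boundary. Part a) is unconditional. For $\PP\setminus\{0,1,\infty\}$, the lower bound on the exponent of the discriminant is due to D. Masser \cite{masser}.

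\begin{thm}\label{region}
Put $\gamma=\max(2g-2,0)$.

a) If $\US(U,K,\delta;k_1,k_2)$ holds for every $\delta$, then
\begin{equation}\label{polygon}
\kappa\,k_2\ge1\qquad\text{and}\qquad(\kappa-\gamma)\,k_1+\gamma\,k_2\ge1 .
\end{equation}
The first inequality is necessary even if $k_3$ may depend arbitrarily on the set of rational primes below $S$.

b) If $abc$ holds in bounded degree and both inequalities (\ref{polygon}) are strict, then $\US(U,K,\delta;k_1,k_2)$ holds for every $\delta$.
\end{thm}

The constants of Corollary \ref{gonal} lie outside this region, because $2\lambda>\kappa$. Vojta's constant $1/\kappa$ is thus optimal on every curve as $\delta\to\infty$, though it need not be so for a given $\delta$. Our last result says when it is optimal for some finite $\delta$.

\begin{thm}\label{corner}
Assume Vojta's conjecture (Conjecture \ref{vojta}) for curves and surfaces. The following are equivalent:

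i) no connected finite \'etale cover of $U_{\Qb}$ has a non-constant morphism to $\Gm$ or to an elliptic curve;

ii) for every $\delta$, there is $k<1/\kappa$ such that $\US(U,K,\delta;k,k)$ holds;

iii) for every $\delta$, $\US(U,K,\delta;1/\kappa,1/\kappa)$ holds for the height $h_U=h_{K_C+D}/\kappa$.

\noindent The implications ii) $\Rightarrow$ iii) $\Rightarrow$ i) are unconditional.
\end{thm}

These results stop short of the statement one would most like: that for \emph{every} curve, Hypothesis \ref{US} with $k_1=k_2=1/\kappa$ and a given error term implies $abc$ with the same error term, uniformly in the degree. We do not prove this. For an arbitrary curve, Theorem \ref{main} uses far fewer points but needs the coefficient $1/(2\kappa)$ for the discriminant. Nor do we know a curve satisfying condition i) of Theorem \ref{corner}; this is related to questions of F. Bogomolov and Yu. Tschinkel \cite{bt}.

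Section \ref{prelim} contains the notation and the lemmas on discriminants. Theorem \ref{main} and its corollary are proved in Section \ref{sharp}, Theorem \ref{region} in Section \ref{covers}, and Theorem \ref{corner} in Section \ref{limit}.

\section{Notation and preliminaries.}\label{prelim}

Apart from $U$ and its covers, curves are smooth, projective and geometrically connected. On a curve $Y$ we write $h_Y$ for a non-negative height attached to a divisor of degree 1. For every divisor $A$ we have \cite[B.5.9]{hs}
\begin{equation}\label{neron}
h_A=(\deg A)\,h_Y+O(1+\sqrt{h_Y}).
\end{equation}
The symbol $\Err$ stands for an error term, either $o(h)$ throughout or $O(h^\theta)$ throughout, as the height $h$ tends to infinity. By (\ref{neron}), statements with such an error do not depend on the choice of the height.

Each argument involves finitely many curves, finite maps and marked points. We mark all branch points, and all preimages of marked points. We enlarge $K$ so that these data are rational. We then fix a finite set $S_0$ of rational primes outside which the curves have smooth models, the marked points are disjoint sections, the ramification indices $e_z$ are invertible, and each map $f$ is finite, is \'etale off its ramification points and satisfies $f^*\beta=\sum_{f(z)=\beta}e_zz$ for marked $\beta$. Changing the models or $S_0$, or replacing a field $L$ by its compositum with a fixed field, changes $N_D$ and $d$ by $O(1)$.

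Let $Q\in Y(L)$ be unmarked and let $z$ be marked. For a prime $\vq$ of $L$ not above $S_0$, let $m_\vq(Q,z)$ be the intersection multiplicity; we say that $Q$ \emph{meets} $z$ at $\vq$ if it is positive. All sums over primes omit those above $S_0$. Let $N_z(Q,L)$ be the sum of $\log\Nm\vq/[L:\Q]$ over the primes at which $Q$ meets $z$, and put $N_E=\sum_{z\in E}N_z$. Since local heights are bounded below,
\begin{equation}\label{fmt}
N_z(Q,L)\le\frac1{[L:\Q]}\sum_\vq m_\vq(Q,z)\log\Nm\vq\le h_z(Q)+O(1).
\end{equation}
The sum $d(L)+N_E(Q,L)$ does not decrease when $L$ is enlarged, because a prime of ramification index $e$ divides the different to order at least $e-1$.

The first two lemmas are standard forms of the Chevalley--Weil theorem; compare S. Beckmann \cite{beckmann}.

\begin{lemma}\label{local}
Let $f:Y\to B$ be a finite map, $b\in B(F)$ an unmarked point, $Q\in f^{-1}(b)$ and $L=F(Q)$. Let $\vq\mid\vp$ be primes of $L$ and $F$ not above $S_0$.

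a) If $Q$ meets no marked point at $\vq$, then $e(\vq/\vp)=1$. If it meets $z$, and $m=m_\vp(b,f(z))$, then
$$e(\vq/\vp)=\frac{e_z}{\gcd(e_z,m)},\qquad m_\vq(Q,z)=\frac m{\gcd(e_z,m)}.$$

b) If $m_\vp(b,f(z))>0$, then $\sum[L_\vq:F_\vp]=e_z$, where the sum is over the closed points $Q$ of the fibre and the primes $\vq\mid\vp$ at which they meet $z$.

c) We have $\displaystyle d(L)=d(F)+\frac1{[L:\Q]}\sum_\vq(e(\vq/\vp)-1)\log\Nm\vq+O(1)$.
\end{lemma}

\begin{dem}{Lemma \ref{local}}
The map is \'etale away from the marked sections. Near the reduction of $z$, work over the completed maximal unramified extension of $F_\vp$. Units of the completed local ring have $e_z$-th roots, so in suitable local parameters $f$ is $u=T^{e_z}$. The part of the fibre reducing to $z$ is therefore $T^{e_z}=u(b)$, where $u(b)$ has valuation $m$. This gives a) and b), and shows that the ramification is tame. Above $S_0$ the exponent of the different is at most $e-1+\mathrm{ord}_\vq(e)$, with $e\le\deg f$. These primes contribute $O(1)$, and c) follows.
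\end{dem}

\begin{lemma}\label{hurwitz}
With the same notation, let $T$ be a set of marked points of $B$, and $E=f^{-1}(T)$. Then
$$-O(1)\le d(L)+N_E(Q,L)-d(F)-N_T(b,F)\le\sum_{z\notin E}(e_z-1)N_z(Q,L)+O(1).$$
\end{lemma}

\begin{dem}{Lemma \ref{hurwitz}}
Use Lemma \ref{local} c). If $b$ meets $T$ at $\vp$, then $Q$ meets $E$ at every $\vq\mid\vp$. These primes contribute $\sum_{\vq\mid\vp}e(\vq/\vp)\log\Nm\vq/[L:\Q]=\log\Nm\vp/[F:\Q]$ to $d(L)-d(F)+N_E(Q,L)$, which is the contribution of $\vp$ to $N_T(b,F)$. At any other ramified $\vq$, the point $Q$ meets some $z\notin E$, and $e(\vq/\vp)\le e_z$.
\end{dem}

\begin{lemma}\label{elkies} {\bf (Elkies, van Frankenhuijsen)}
Let $E$ be a finite set of points on a curve $Y$ of genus $g_Y$. If Conjecture \ref{abc} holds with error $\Err$, then for each fixed $L$ and for $Q\in Y(L)$,
$$(2g_Y-2+|E|)\,h_Y(Q)\le N_E(Q,L)+d(L)+\Err .$$
If $abc$ holds in bounded degree, this is true with error $o(h)$, uniformly for $L$ of bounded degree.
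\end{lemma}

\begin{dem}{Lemma \ref{elkies}}
By Bely\u\i's theorem \cite{belyi} there is a map $f:Y\to\PP$, unramified outside $E'=f^{-1}\{0,1,\infty\}$, with $E\subset E'$. Its degree is $2g_Y-2+|E'|$. Apply $abc$ to $f(Q)\in L$, whose radical is $N_{E'}(Q,L)+O(1)$. Then bound $N_z$ for $z\in E'\setminus E$ by (\ref{fmt}) and (\ref{neron}).
\end{dem}

\section{From ``uniform Siegel'' to $abc$ with exponent $1+\eps$.}\label{sharp}

Without the condition on $D$, the following lemma is classical (F. Severi; see \cite{fulton}).

\begin{lemma}\label{simple}
Outside a proper closed subset of $\Pic^{g+1}(C)$, every divisor class defines a map of degree $g+1$ which is simple for $U$.
\end{lemma}

\begin{dem}{Lemma \ref{simple}}
This is clear for $g=0$. Let $g\ge1$. Let $p,q$ range over $C$, let $z,z'$ range over $D$ (possibly with $z=z'$), and let $A_j$ range over the effective divisors of degree $j$, of which there are none if $j<0$. The classes of the forms
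$$K_C+p-A_{g-2},\quad 3p+A_{g-2},\quad 2p+2q+A_{g-3},\quad z+z'+A_{g-1},\quad z+2p+A_{g-2}$$
make up a closed set of dimension at most $g-1$. By Riemann--Roch, a class not of the first form is a pencil without base points. Avoiding the other four forms means that this pencil is simple for $U$.
\end{dem}

The implication i) $\Rightarrow$ ii) below rests on the lower bound that $abc$ gives for the squarefree part of a binary form, as in A. Granville \cite{granville}. For the converse we use a cubic map all of whose ramification lies over branch points of $\phi$, so that nothing is lost.

\begin{dem}{Theorem \ref{main}}
Both i) and ii) pass from a field to its subfields, so we may enlarge $K$. Let $\Br$ be the set of branch points of $\phi$, and $T=\phi(D)$. These sets are disjoint, and
$$|\Br|=2g-2+2n,\qquad |T|=t,\qquad \lambda=t+\tfrac12|\Br|-2 .$$
We take $h_U=\frac1n\,h\circ\phi$.

\smallskip
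\noindent\emph{The fibres of $\phi$.} Let $\tau\in\PP(F)$ be unmarked. For $\beta\in\Br$, let $\omega_\beta(\tau)$ be the sum of $\log\Nm\vp/[F:\Q]$ over the primes for which $m_\vp(\tau,\beta)$ is odd. Let $P_i$ be the closed points of $\phi^{-1}(\tau)$, with residue fields $L_i$ of degree $n_i$ over $F$.

We apply Lemma \ref{local}. If $\tau$ meets $T$ at $\vp$, the fibre meets $D$ at exactly one prime above $\vp$, and this prime has norm $\Nm\vp$. If $m_\vp(\tau,\beta)$ is odd, exactly one prime above $\vp$ ramifies; it has index 2 and norm $\Nm\vp$. No other prime outside $S_0$ ramifies. Hence
\begin{equation}\label{fibre}
\begin{gathered}
\sum_i n_ih_U(P_i)=h(\tau),\qquad \sum_i n_iN_D(P_i,L_i)=N_T(\tau,F),\\
\sum_i n_i\,d(L_i)=\sum_{\beta\in\Br}\omega_\beta(\tau)+n\,d(F)+O(1).
\end{gathered}
\end{equation}
The sum of the inequalities (\ref{pencil}) over the fibre, with weights $n_i$, is therefore
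\begin{equation}\label{line}
\lambda\,h(\tau)\le N_T(\tau,F)+\tfrac12\sum_{\beta\in\Br}\omega_\beta(\tau)+\Err .
\end{equation}

\smallskip
\noindent\emph{Assertion ii) implies assertion i).} Assume ii), and hence (\ref{line}). If $g=0$, then $n=1$ and $\Br$ is empty. Move three points of $T$ to $0,1,\infty$ and apply (\ref{fmt}) to the others. Then (\ref{line}) gives i).

Let $g\ge1$. Then $n\ge2$ and $|\Br|\ge4$. Choose distinct $\beta_1,\dots,\beta_4\in\Br$ and $\alpha\in T$. The Riemann existence theorem, applied to the transpositions $(12),(12),(23),(23)$, gives a connected cover $\psi$ of degree 3, defined over $\Qb$ and branched exactly at the $\beta_j$. Its source has genus 0. We choose the coordinate on the source so that
$$\psi^*\alpha=[0]+[1]+[\infty],\qquad\text{and we write}\qquad\psi^*\beta_j=2z_j+z_j' .$$
Let $x\in F$ be unmarked and put $\tau=\psi(x)$. Up to $O(1)$, we have $h(\tau)=3h(x)$ and $N_\alpha(\tau,F)=\rad(x,F)$. The multiplicity $m_\vp(\tau,\beta_j)$ can be odd only if $x$ meets $z_j'$, so $\omega_{\beta_j}(\tau)\le h(x)+O(1)$. By (\ref{fmt}), each remaining point of $T\cup\Br$ contributes at most $3h(x)+O(1)$. Thus
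\begin{equation}\label{cubic}
\begin{aligned}
N_T(\tau,F)&\le\rad(x,F)+(3t-3)\,h(x)+O(1),\\
\sum_{\beta\in\Br}\omega_\beta(\tau)&\le(3|\Br|-8)\,h(x)+O(1).
\end{aligned}
\end{equation}
Since $3t-3+\frac12(3|\Br|-8)=3\lambda-1$, inequality (\ref{line}) gives
$$3\lambda\,h(x)\le\rad(x,F)+(3\lambda-1)\,h(x)+\Err,$$
which is i).

\smallskip
\noindent\emph{Assertion i) implies assertion ii).} Lemma \ref{elkies} gives
$$(|\Br|+t-2)\,h(\tau)\le N_T(\tau,F)+\sum_{\beta\in\Br}N_\beta(\tau,F)+\Err .$$
A positive multiplicity is either odd or at least 2. So (\ref{fmt}) gives $2N_\beta(\tau,F)\le h(\tau)+\omega_\beta(\tau)+O(1)$, and (\ref{line}) follows. When the fibre over $\tau$ is irreducible, (\ref{line}) is exactly (\ref{pencil}).

It remains to treat the reducible fibres, of which there are none if $g=0$. If $g=1$, then $n=2$, $\lambda=t$ and $P\in C(F)$, and (\ref{pencil}) follows from Lemma \ref{elkies} for $(C,D)$.

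Let $g\ge2$. The monodromy group of $\phi$ is transitive and generated by transpositions, so it is $\mathfrak S_n$. For $1\le j<n$, the $j$-element subsets of the fibres therefore define a geometrically connected cover $C_j\to\PP$. A reducible fibre gives an $F$-point of some $C_j$. By Riemann--Hurwitz,
$$2g_{C_j}-2=-2\binom nj+(2g-2+2n)\binom{n-2}{j-1}\ge(2g-2)\binom{n-2}{j-1}>0,$$
because $\binom nj=\frac{n(n-1)}{j(n-j)}\binom{n-2}{j-1}\le n\binom{n-2}{j-1}$. So $C_j(F)$ is finite by Lemma \ref{elkies}. There are only finitely many reducible fibres, and ii) follows.

\smallskip
\noindent\emph{Optimality.} Let $g\ge1$, and suppose that ii) holds with coefficients $c_1,c_2\ge0$ in place of $1,\frac12$. Take $x=2^k$, for which $\rad(x,F)\le h(x)+O(1)$. Letting $k\to\infty$ in (\ref{fibre}) and (\ref{cubic}), we get
$$3\lambda\le(3t-2)\,c_1+(3|\Br|-8)\,c_2 .$$
Both coefficients on the right are positive, and equality holds for $(c_1,c_2)=(1,\frac12)$.
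\end{dem}

For the corollary we use the following theorem of G. Faltings \cite{faltings}, in the manner of G. Frey \cite{frey}: a closed subvariety of an abelian variety which, over $\Qb$, contains no translate of a non-zero abelian subvariety has finitely many points over any number field.

\begin{dem}{Corollary \ref{gonal}}
The hypothesis contains assertion ii) of Theorem \ref{main} for any map of degree $n$. This gives one implication, and the optimality.

Conversely, assume Conjecture \ref{abc}, and enlarge $F$ so that $C(F)\neq\emptyset$. For $m\le n<g$, the effective classes of degree $m$ form a proper closed subvariety of the Jacobian, which is simple. By Faltings' theorem, the closed points of $C_F$ of degree at most $n$ lie in finitely many divisor classes. A class with $h^0=1$ contains only one effective divisor. Since $n$ is the gonality, any other of these classes is a pencil of degree $n$ without base points. It defines a map $\phi$ over $F$, simple for $U$, and the closed points in the class are fibres of $\phi$ over $\PP(F)$.

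So, with finitely many exceptions, a point $P\in U(L)$ with $[L:F]\le n$ has $L=F(P)$ and $\phi(P)\in\PP(F)$ for one of finitely many maps $\phi$. Theorem \ref{main} applies to each of them.
\end{dem}

\begin{remark}\label{dense}
Let $g\ge4$ be even. By Brill--Noether theory, a general curve of genus $g$ has gonality $n=g/2+1<g$ and finitely many pencils of that degree. A pencil with a fibre of fewer than $n-1$ points has fewer than $3g$ branch points, so the curves carrying one depend on fewer than $3g-3$ parameters. For a general curve and a general $D$, all pencils of degree $n$ are therefore simple for $U$. The Jacobian is simple for a Zariski dense set of curves over $\Qb$ \cite{masser2}. For these curves $\lambda=3g/2+t-2$. For instance, when $t=1$ the coefficient of the discriminant is $1/(3g-2)$, against $1/(2g-1)$ in Vojta's inequality.
\end{remark}

\section{\'Etale covers and constants independent of the degree.}\label{covers}

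Points of small discriminant come from \'etale covers carrying a function of small degree. Part a) of the next lemma is a familiar property of the covers induced by multiplication on the Jacobian. For part b) we choose a line bundle on the Jacobian which is trivial on $U$, a device related to the quadratic Chabauty method \cite{el}.

\begin{lemma}\label{small}
Let $\eps>0$. Over $\Qb$ there are finite maps $\pi:Y\to C$ and $\phi:Y\to\PP$ with $\deg\phi\le\eps\deg\pi$, which can be chosen with either one of the following properties:

a) $\pi$ is \'etale (here we assume $g\ge1$);

b) $\pi$ is \'etale over $U$, and $\phi^{-1}(\infty)=\pi^{-1}(D)$ as sets.
\end{lemma}

\begin{dem}{Lemma \ref{small}}
Let $r$ be a large integer. If $g=0$, write $D=\{a_1,\dots,a_{t-1},\infty\}$. Take for $Y$ the curve $y^r=\prod(x-a_i)$, with $\pi=x$ and $\phi=y+1/y$. Then $\deg\pi=r$ and $\deg\phi=2(t-1)$.

Let $g\ge1$, and let $j:C\to J$ be an Abel--Jacobi embedding. Choose a symmetric very ample line bundle $\Lambda$ on $J$. After replacing it by its $t$-th power, we have $\deg j^*\Lambda=at$ for an integer $a\ge1$. Let $t_y$ denote translation by $y$. The map
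$$J\to\Pic^0(C),\qquad y\mapsto j^*(t_y^*\Lambda\otimes\Lambda^{-1}),$$
is an isogeny followed by an isomorphism, so it is onto. Replacing $j$ by a translate, we may therefore assume that $j^*\Lambda\cong\mathcal O(aD)$.

Let $Y_0\subset J$ be a connected component of $[r]^{-1}(jC)$. Let $\rho:Y_0\to C$ be the induced \'etale map, and put $\mathcal L=\Lambda|_{Y_0}$. Since $[r]^*\Lambda\cong\Lambda^{r^2}$, we have
$$\mathcal L^{r^2}\cong\mathcal O(a\rho^*D),\qquad \deg\mathcal L=\frac{at}{r^2}\deg\rho .$$
For a), take $Y=Y_0$, and let $\phi$ be the ratio of two independent sections of $\mathcal L$.

For b), let $s_0$ be a section of $\mathcal L^{r^2}$ with divisor $a\rho^*D$. Let $Y$ be the normalization of an irreducible component of the curve $s^{r^2}=s_0$ in the total space of $\mathcal L$. The resulting map $\pi:Y\to C$ is \'etale over $U$. On $Y$, the tautological section $s$ of the pull-back of $\mathcal L$ vanishes exactly on $\pi^{-1}(D)$. Choose a section $\sigma$ of $\mathcal L$ with no zero above $D$, and put $\phi=\sigma/s$. Its poles are the points of $\pi^{-1}(D)$, and its degree is $at\deg\pi/r^2$.
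\end{dem}

\begin{dem}{Theorem \ref{region}}
a) Take $\pi,\phi$ as in Lemma \ref{small} b), and put $E=\pi^{-1}(D)$. They are defined over a finite extension $K'$ of $K$. Let $\tau\to\infty$ through the integers. Choose $Q\in\phi^{-1}(\tau)$, and put $L=K'(Q)$ and $P=\pi(Q)$. The degree of $L$ is bounded, and $h_U(P)\sim(\deg\pi)\,h_Y(Q)\to\infty$. As $\tau$ never meets $\infty$, the point $P$ is integral outside $S_0$. By Riemann--Hurwitz, the ramification indices of $\phi$ satisfy
$$\sum_{z\notin E}(e_z-1)=2g_Y-2+|E|+\deg\phi=\kappa\deg\pi+\deg\phi .$$
Lemma \ref{hurwitz} with $T=\{\infty\}$, together with (\ref{fmt}), now gives
$$N_D(P,L)=O(1),\qquad d(L)\le(\kappa+\eps+o(1))\,h_U(P).$$
Hence $(\kappa+\eps)k_2\ge1$. The set $S_0$ is fixed along the sequence, so $k_3$ may depend on it.

If $g\ge1$, the same construction with Lemma \ref{small} a) and $T=\emptyset$ gives points of bounded degree with
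$$N_D(P,L)\le(t+o(1))\,h_U(P),\qquad d(L)\le(\gamma+2\eps+o(1))\,h_U(P).$$
Here $t=\kappa-\gamma$, so $(\kappa-\gamma)k_1+(\gamma+2\eps)k_2\ge1$. If $g=0$, put two points of $D$ at $0$ and $\infty$ and take $P=2^k$. Then $d(L)=O(1)$ and $N_D(P,L)\le\kappa\,h_U(P)+O(1)$, so $\kappa k_1\ge1$. Letting $\eps\to0$ proves (\ref{polygon}).

b) Write $h,N,d$ for $h_U(P),N_D(P,L),d(L)$. Lemma \ref{elkies} for $(C,D)$ and for $(C,\emptyset)$, together with $d\ge0$, gives $N+d\ge(\kappa-o(1))h$ and $d\ge(\gamma-o(1))h$. Put $k=\min(k_1,k_2)$. Then
$$k_1N+k_2d\ge k(N+d)+(k_2-k)d\ge\bigl((\kappa-\gamma)k+\gamma k_2-o(1)\bigr)h .$$
The number $(\kappa-\gamma)k+\gamma k_2$ is the left side of one of the inequalities (\ref{polygon}), so it exceeds 1.
\end{dem}

\section{The limiting constant in a fixed degree.}\label{limit}

We recall Conjecture 2.3 of P. Vojta \cite{vojta}. In it, $N_E$ counts once each prime at which the point meets $E$.

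\begin{conj}\label{vojta} {\bf (Vojta)}
Let $X$ be a smooth projective variety over a number field $K$, $E$ a normal crossings divisor and $A$ an ample divisor. For all $\delta$ and $\eps>0$ there is a proper closed subset of $X$ outside which the points $P$ of degree at most $\delta$ satisfy
$$h_{K_X+E}(P)\le N_E(P,K(P))+d(K(P))+\eps\,h_A(P)+O(1).$$
\end{conj}

In one case at the end of the proof we use the following recent result \cite{universal}.

\begin{thm}\label{univ}
Let $X$ be a curve of genus at least 2 over $\Qb$ with a Galois map to $\PP$. Then every curve over $\Qb$ is dominated by a connected finite \'etale cover of $X$.
\end{thm}

\begin{dem}{Theorem \ref{corner}}
It is clear from (\ref{neron}) that ii) implies iii).

\smallskip
\noindent\textbf{Assertion iii) implies assertion i).}
Let $\pi:Y\to C$ be \'etale over $U$, and put $E=\pi^{-1}(D)$. Suppose that $f:Y\setminus E\to\mathbf G$ is non-constant, where $\mathbf G$ is $\Gm$ or an elliptic curve, written multiplicatively. Extend $f$ to the complete curves, let $T$ be the boundary of $\mathbf G$, and put $E_0=f^{-1}(T)\subset E$. Pulling back an invariant differential shows that
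$$R=\sum_{z\notin E_0}(e_z-1)z+\sum_{z\in E\setminus E_0}z\ \sim\ K_Y+E\ \sim\ \pi^*(K_C+D).$$
So $R=\sum r_zz$ is effective and non-zero. Let $z_0$ be a point of its support; then $f(z_0)\in\mathbf G$.

After enlarging $K$, choose $\xi\in\mathbf G(K)$ of infinite order, and a finite place $v$ at which $\xi$ lies in a compact subgroup. Enlarge $S_0$ so that $v$ lies above it and, if $\mathbf G=\Gm$, so that $\xi$ and $f(z_0)$ are $S_0$-units. The points $b_k=f(z_0)\xi^{k!}$ do not meet $T$, and they tend $v$-adically to $f(z_0)$. We can thus choose $Q_k\in f^{-1}(b_k)$ tending to $z_0$ at a place of $L_k=K(Q_k)$ above $v$. This place is not counted in $N_{z_0}$, and the degree of $L_k$ is bounded, so $h_{z_0}(Q_k)-N_{z_0}(Q_k,L_k)\to\infty$. By Lemma \ref{hurwitz},
$$d(L_k)+N_E(Q_k,L_k)\le\sum_zr_zN_z(Q_k,L_k)+O(1).$$
With (\ref{fmt}), this shows that $h_{K_C+D}(P_k)-d(L_k)-N_D(P_k,L_k)\to\infty$ for $P_k=\pi(Q_k)$. So iii) fails.

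\smallskip
\noindent\textbf{Assertion i) implies assertion ii).}
Suppose that ii) fails. Then there is a sequence of points $P\in U(L)$, with $L$ of bounded degree, such that $h=h_U(P)\to\infty$ and
\begin{equation}\label{extremal}
d(L)+N_D(P,L)\le\kappa h+o(h).
\end{equation}
By monotonicity we may take $L=K(P)$. Property (\ref{extremal}) survives passing to a subsequence and enlarging $K$. Using these two operations, make $n=[L:K]$ constant and as small as possible. Any later enlargement of $K$ then changes the degree of only finitely many terms.

\smallskip
\noindent\emph{Step 1: the points are fibres of a map of curves.}
Let $P_1=P,\dots,P_n$ be the conjugates of $P$, and $\tilde L$ the field they generate. After passing to a subsequence, the tuples $(P_1,\dots,P_n)$ are generic in an irreducible closed $V\subset C^n_{\Qb}$: they lie in $V$, and each proper closed subset of $V$ contains only finitely many of them. We may assume that $V$ is defined over $K$, and that $G=\mathrm{Gal}(\tilde L/K)\subset\mathfrak S_n$ is the same for all terms. By density, $G$ preserves $V$, acting by permutation of the coordinates.

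No coordinate is constant on $V$. Algebraic dependence of two coordinates on $V$ is therefore a $G$-invariant equivalence relation on $\{1,\dots,n\}$. Let $I$ be the class of 1, let $H$ be the stabilizer of $I$, and let $G_1\subset H$ be the stabilizer of 1. The projection of $V$ to $C^I$ is a curve; let $W$ be its normalization. Put $Y=W/G_1$ and $B=W/H$. The first coordinate gives a map $\pi:Y\to C$. The natural map $f:Y\to B$ has degree $[H:G_1]$, because the $P_i$ are distinct and so the kernel of the action of $H$ on $W$ lies in $G_1$.

For almost all terms, $(P_i)_{i\in I}$ lifts uniquely to $W$. Its images are points $Q\in Y(L)$ and $b\in B(F)$, where $F=\tilde L^H$. We have $\pi(Q)=P$, so $K(Q)=L$. Also $[L:F]=\deg f$. Hence \emph{$Q$ is the only closed point of the fibre over $b$}. By the minimality of $n$, this remains true when $K$ is enlarged.

\smallskip
\noindent\emph{Step 2: $d(F)=o(h)$.}
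If $I=\{1,\dots,n\}$, then $F=K$ and there is nothing to prove. Otherwise, put the primes up to $n$ in $S_0$, so that $\tilde L/K$ is tame elsewhere. For a prime $w$ of $\tilde L$ above a prime $v$ of $K$, put
$$\mu(w)=\frac{[\tilde L_w:K_v]}{[\tilde L:\Q]}\log\Nm v .$$
Let $e_i(w)$ be the length of the orbit of $i$ under the inertia group of $w$. This is the ramification index over $K$ of the prime of $K(P_i)$ below $w$. Put $a_i(w)=1$ if $P_i$ meets $D$ at $w$, and $a_i(w)=1-1/e_i(w)$ otherwise. For each $i$,
$$d(L)+N_D(P,L)=\sum_w\mu(w)\,a_i(w)+O(1).$$

Let $j\notin I$. The pairs $(P_1,P_j)$ are generic in $C\times C$, and we apply Conjecture \ref{vojta} with the divisor $D\times C+C\times D$. The ramification index in $K(P_1,P_j)$ is at most $e_1e_j$. So the weight of $w$ in the sum of the discriminant and the counting function of the pair is at most $1-(1-a_1)(1-a_j)$. Therefore
$$2\kappa h\le\sum_w\mu(w)\,(a_1+a_j-a_1a_j)(w)+o(h).$$
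Comparing with (\ref{extremal}), we get $\sum_w\mu(w)a_1(w)a_j(w)=o(h)$.

If $v$ ramifies in $F$, then for some $w\mid v$ an element of the inertia group lies outside $H$. It sends 1 to some $j\notin I$, so that $a_1(w)a_j(w)\ge\frac14$. All degrees are bounded, so the sum of $\log\Nm v$ over these $v$ is $o(h)$. Hence $d(F)=o(h)$.

\smallskip
\noindent\emph{Step 3: $\pi$ is \'etale over $U$, and $B$ has genus at most 1.}
Put $E=\pi^{-1}(D)$. We have $N_E(Q,L)=N_D(P,L)+O(1)$ and $h\sim(\deg\pi)\,h_Y(Q)$. Conjecture \ref{vojta} for $(Y,E)$ and (\ref{extremal}) give $2g_Y-2+|E|\le\kappa\deg\pi$. By Riemann--Hurwitz, equality holds and $\pi$ is \'etale over $U$. Moreover,
\begin{equation}\label{equal}
d(L)+N_E(Q,L)=(2g_Y-2+|E|)\,h_Y(Q)+o(h).
\end{equation}
By Step 2 and Conjecture \ref{vojta} for $B$, the genus of $B$ is at most 1. If it is 1, then i) fails and we are done. So assume that $B=\PP$.

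\smallskip
\noindent\emph{Step 4: $f$ has many multiple fibres.}
Let $T$ consist of $f(E)$ and the branch points of $f$, and put $E'=f^{-1}(T)$. For $\beta\in T$ put
$$r_\beta=\gcd\{e_z:\ f(z)=\beta,\ z\notin E\},$$
with $r_\beta=\infty$ if the whole fibre lies in $E$. We claim that
\begin{equation}\label{orbifold}
\sum_{\beta\in T}\Bigl(1-\frac1{r_\beta}\Bigr)\ge2 .
\end{equation}

Let $z\in E'\setminus E$. Conjecture \ref{vojta} for $(Y,E\cup\{z\})$, with (\ref{equal}) and (\ref{fmt}), gives
\begin{equation}\label{transverse}
N_z(Q,L)=h_Y(Q)+o(h),\qquad\sum_{\vq:\ m_\vq(Q,z)\ge2}m_\vq(Q,z)\log\Nm\vq=o(h).
\end{equation}
Then Step 2, Lemma \ref{hurwitz} and Riemann--Hurwitz give
\begin{equation}\label{total}
N_T(b,F)=(2g_Y-2+|E'|)\,h_Y(Q)+o(h)=(|T|-2)\,h(b)+o(h).
\end{equation}

Fix $\beta$ with $r_\beta<\infty$, and write $m_\vp=m_\vp(b,\beta)$. Since $Q$ is the whole fibre, Lemma \ref{local} a) and b) give
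$$\sum_{\vq\mid\vp}m_\vq(Q,z)\log\Nm\vq=m_\vp\log\Nm\vp$$
for every $z$ above $\beta$. Taking $z\notin E$ and using (\ref{transverse}), we get
$$\frac1{[F:\Q]}\sum_\vp m_\vp\log\Nm\vp\ge(\deg f)\,N_z(Q,L)=h(b)+o(h).$$
If $m_\vp>0$ does not divide $r_\beta$, then $m_\vp\nmid e_z$ for some $z\notin E$ above $\beta$. By Lemma \ref{local} a), every non-zero $m_\vq(Q,z)$ with $\vq\mid\vp$ is then at least 2. By (\ref{transverse}), such primes $\vp$ contribute $o(h)$ to the last sum. For all other primes, $m_\vp\le r_\beta$. Hence $N_\beta(b,F)\ge h(b)/r_\beta+o(h)$. Summing over $\beta$ and comparing with (\ref{total}) proves (\ref{orbifold}).

\smallskip
\noindent\emph{Step 5: conclusion.}
Suppose first that equality holds in (\ref{orbifold}). Then the $r_\beta>1$ form one of the lists
$$(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
In each case $\PP\setminus\{\beta:r_\beta=\infty\}$ has a finite cover $X'$, equal to $\Gm$ or to an elliptic curve, with index $r_\beta$ above each $\beta$ and no other ramification.

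Suppose next that the inequality is strict. Replace each infinite $r_\beta$ by an integer large enough for it to remain strict. The Fuchsian group with this signature has a torsion-free normal subgroup of finite index. This gives a Galois cover $X\to\PP$ of genus at least 2 with exactly these indices. By Theorem \ref{univ}, some \'etale cover $X'$ of $X$ dominates an elliptic curve.

In both cases $r_\beta$ divides $e_z$ for every $z\notin E$ above $\beta$. By Abhyankar's lemma, each component of the normalization of $(Y\setminus E)\times_{\PP}X'$ is finite and \'etale over $Y\setminus E$, and hence over $U$. It dominates $X'$, so i) fails.
\end{dem}

\end{document}
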